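# Top-two Thompson sampling is optimal beyond best-arm identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that top-two Thompson sampling with information-directed selection is asymptotically optimal for top-$k$ identification, both in posterior error exponent and in expected sample complexity. The result holds in multi-parameter exponential families and for every query whose answer can be changed by any single arm. It needs no tuning, no forced exploration and no assumption of distinct means. A variant that solves no optimization problem attains the optimal posterior exponent for every query with finitely many answers. We also prove Russo's factor-two conjecture for top-$k$ Thompson sampling.

## 1. Previous results and what is new

In pure exploration, a learner samples $K$ arms to answer a question about them. The best achievable information rate is the value $\Gamma^*$ of a max–min allocation problem (Garivier and Kaufmann 2016). General algorithms attain it by solving that problem or running an auxiliary optimizer, together with forced exploration or optimism (Ménard 2019; Degenne, Koolen and Ménard 2019; Wang, Tzeng and Proutiere 2021). For the much simpler top-two rules, the best known results are as follows.

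- Russo (2020) proved that top-two Thompson sampling (TTTS) attains posterior exponent $\Gamma^*$ for the best arm when its coin is optimally tuned, and at least $\Gamma^*/2$ with a fair coin. He conjectured that his top-$k$ extension also attains $\Gamma^*/2$.
- You, Qin, Wang and Yang (2023) and Qin and You (2026) replaced the coin by the parameter-free *information-directed selection* (IDS), for top-$k$ and general queries. They proved TTTS-IDS optimal for the best of Gaussian arms with known variances and pairwise distinct means. Qin and You also obtained optimal rules for thresholding and $\varepsilon$-best-arm identification. Wang and You (2026) extend the recipe, with numerical evidence.
- For the best arm, other balancing rules converge to the optimal allocation (Chen and Ryzhov 2023; Du, Ryzhov and Gao 2025). With forced exploration, one has optimal sample complexity (Bandyopadhyay, Juneja and Agrawal 2024). Without it, tied means remain an obstacle to expected bounds even for some fixed-coin rules (Nguyen and Dam 2026).
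- Goldberger and Rudi (2026) note that the top-$k$ IDS rules have no guarantee on the posterior exponent. They prove the bound $\Gamma^*/2$ that Russo conjectured, but for a different rule.

We settle both top-$k$ questions: IDS attains $\Gamma^*$ (Theorem 1), and Russo's conjecture holds (Theorem 3). Theorem 2 treats arbitrary queries.

**The idea.** Du, Ryzhov and Gao (2025) combine a Laplace analysis of a multi-parameter posterior with the following observation (their Lemma 4(ii)). The closest alternative may be non-unique and may jump, but its vector $g$ of per-arm divergences still gives a linear upper bound on the rate function.

We apply this bound at an optimal allocation $w$ in every round. IDS pulls arm $i$ with probability $N_ig_i/\langle N,g\rangle$, where $N$ is the vector of counts. So $\sum_iw_i\log N_i$ has drift about
$$\frac{\langle w,g\rangle}{\langle N,g\rangle}\ \ge\ \frac{\Gamma^*}{t\,\Gamma(N/t)}\ \ge\ \frac1t .$$
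Hence $\mathrm{KL}(w\|N/t)$ decreases until the allocation is optimal. The combinatorial optimality conditions of the top-$k$ problem never appear. The same potential is classical for deterministic multiplicative algorithms (Cover 1984).

## 2. Setting and results

### Model

There are $K\ge2$ independent arms. Arm $i$ has density $\exp(\langle\theta_i,\phi_i(x)\rangle-A_i(\theta_i))$ in a minimal exponential family of any finite dimension. Its parameter ranges over an open convex subset $\Theta_i$ of the natural parameter space. The true parameter is $\theta^*\in\Theta=\prod_i\Theta_i$.

Let $d_i(\theta_i,\lambda_i)$ be the KL divergence from the law $\theta_i$ to the law $\lambda_i$. Let $d(\theta,\lambda)$ be the vector of these, and put $d^*(\lambda)=d(\theta^*,\lambda)$. The $n$th pull of arm $i$ reveals $X_{i,n}$, and we call $(X_{i,n})$ the *reward table*. Define
$$D_{i,n}=\sum_{s\le n}\big(\phi_i(X_{i,s})-\nabla A_i(\theta_i^*)\big),\qquad \ell_{i,n}(\lambda_i)=\langle\lambda_i-\theta_i^*,D_{i,n}\rangle-n\,d_i^*(\lambda_i).$$

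Each arm is first pulled once. After $t\ge K$ pulls, $N(t)$ is the vector of counts, $p_t=N(t)/t$, and $m_t=\min_iN_i(t)$. The log-likelihood ratio against $\theta^*$ is $\ell_t(\lambda)=\sum_i\ell_{i,N_i(t)}(\lambda_i)$. The posterior $\Pi_t$ has density proportional to $e^{\ell_t}\pi$.

We assume that the prior density $\pi$ is within constant factors of a product of positive continuous functions $\pi_i$ satisfying:

- **(A1)** Either $\pi_i$ is integrable, or arm $i$ is Gaussian with known variance, $\Theta_i=\mathbb R$ and $\pi_i\equiv1$.
- **(A2)** For some $\alpha,C>0$, all $n\ge1$ and all data, $\int e^{\ell_{i,n}+\alpha d_i^*}\pi_i\le \exp\big(C(n+|D_{i,n}|)^2\big)$.

Section 9 verifies these for:

- Gaussian arms with known variance and a flat or Gaussian prior;
- Bernoulli–Beta and Poisson–Gamma arms;
- Gaussian arms with unknown mean and variance and a proper normal-inverse-gamma prior;
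- any family with bounded $\Theta_i$ and integrable $\pi_i$, which includes Russo's setting.

### Queries

A query is a finite family of at least two disjoint nonempty open sets $O_a\subset\Theta$ that cover $\Theta$ up to a null set. For $\theta\in O_a$ the answer is $a(\theta)=a$. Put $\mathrm{Alt}_a=\Theta\setminus\overline{O_a}$. We assume $\theta^*\in O_{a^*}$ for some $a^*$, and write $\mathrm{Alt}=\mathrm{Alt}_{a^*}$.

For $p\in\mathbb R_+^K$, let
$$\Gamma(p)=\inf_{\lambda\in \mathrm{Alt}}\langle p,d^*(\lambda)\rangle .$$
Let $\Gamma^*$ be its maximum on the simplex and $P^*$ the set of maximizers.

The instance is **pivotal** if, for each $i$, some point of $\mathrm{Alt}$ differs from $\theta^*$ only in coordinate $i$.

In the **top-$k$ query**, $1\le k<K$, the arms share one family and parameter set. They are ranked by a smooth score $\mu(\theta_i)$ with nonvanishing gradient, such as the mean in the named examples. Then
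$$\mathrm{Alt}_a=\bigcup_{i\in a,\,j\notin a}\{\lambda:\mu(\lambda_j)>\mu(\lambda_i)\}.$$
The range of $\mu$ is open, so every instance with a unique top-$k$ set is pivotal.

### Sampling rules

At time $t$, draw $\theta\sim\Pi_t$ and then $\theta'\sim\Pi_t(\cdot\mid\mathrm{Alt}_{a(\theta)})$. For $B\subset\Theta$, let $G(\theta,B)$ be the closure of $\{d(\theta,\lambda):\lambda\in B\}$.

An **IDS rule** measurably chooses
$$g\in G(\theta,\mathrm{Alt}_{a(\theta)})\quad\text{with}\quad\langle N(t),g\rangle\le\langle N(t),d(\theta,\theta')\rangle,$$
and pulls arm $i$ with probability $N_i(t)g_i/\langle N(t),g\rangle$. There are three main cases.

1. **TTTS-IDS.** Each $\mathrm{Alt}_a$ is written as a union of "pitfalls". Choose any pitfall $B$ containing $\theta'$, and let $g$ minimize $\langle N(t),g\rangle$ over $G(\theta,B)$.
2. **TS-KKT-IDS.** Let $g$ minimize $\langle N(t),g\rangle$ over $G(\theta,\mathrm{Alt}_{a(\theta)})$. Here $\theta'$ need not be drawn.
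3. **The two-draw rule.** Take $g=d(\theta,\theta')$.

The first two are the rules of Qin and You, with weights evaluated at the Thompson draw. For Gaussian top-$k$ and pitfall $(i,j)$, the weights are proportional to $\sigma_i^2/N_i$ and $\sigma_j^2/N_j$. Rule 1 is then exactly the algorithm of You et al.

**Russo's top-$k$ rule** instead pulls a uniformly random arm from the symmetric difference of $a(\theta)$ and $a(\theta')$.

### Stopping

Let $Z_t=(-\sup_{\mathrm{Alt}}\ell_t)^+$. Call a family of stopping times **prompt** if
$$\tau_\delta\le\inf\{t\ge K:Z_t\ge\beta(t,\delta)\},\qquad\beta(t,\delta)=(1+o(1))\log(1/\delta)+C\log t,$$
where $o(1)$ depends only on $\delta\to0$. Chernoff's generalized likelihood ratio rule with such a threshold is prompt, because $\sup_\Theta\ell_t\ge0$.

A prompt rule with error probability at most $\delta$ exists in every model above. Fix a probability density $q$ that is positive and continuous. Stop and answer $a$ once $\int e^{\ell_t}q\ge\delta^{-1}\sup_{\mathrm{Alt}_a}e^{\ell_t}$; the unknown $\theta^*$ cancels from this test. An error forces the mean-one martingale $\int e^{\ell_t}q$ to reach $1/\delta$, so Ville's inequality gives correctness. Promptness follows from (6) below, applied to $q$.

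### Results

Consider two properties.

- **(O1)** Almost surely, $\mathrm{dist}(p_t,P^*)\to0$ and $-\frac1t\log\Pi_t(\mathrm{Alt})\to\Gamma^*$.
- **(O2)** For every prompt stopping rule, $\limsup_{\delta\to0}\mathbb E\tau_\delta/\log(1/\delta)\le1/\Gamma^*$.

Both constants are optimal. For (O1), see the remark after Lemma 1. For (O2), every $\delta$-correct procedure satisfies $\langle\mathbb EN(\tau_\delta),d^*(\lambda)\rangle\ge\log\frac1{2.4\delta}$ whenever $a(\lambda)\ne a^*$ (Kaufmann, Cappé and Garivier 2016, Lemma 1). Such $\lambda$ are dense in $\mathrm{Alt}$.

**Theorem 1.** *On every pivotal instance, every IDS rule satisfies (O1) and (O2). In particular, TTTS-IDS and TS-KKT-IDS are optimal for top-$k$ identification whenever the top-$k$ set is unique.*

**Theorem 2.** *The two-draw rule satisfies (O1) for every query and instance. It also satisfies (O2), without pivotality, if the arms are Gaussian with known variances, the prior is flat on $\mathbb R^K$, and $\overline{\mathrm{Alt}}$ is a finite union of convex sets with nonempty interior.*

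**Theorem 3 (Russo's conjecture).** *Under Russo's top-$k$ rule, $\liminf_t-\frac1t\log\Pi_t(\mathrm{Alt})\ge\Gamma^*/2$ almost surely.*

## 3. Elementary bounds

Constants $c,C>0$ may change from line to line. They may depend on the instance, but not on time, $\delta$ or the data. Let $\mathcal F_t$ be generated by the whole reward table and the first $t$ rounds. Let $\psi_{t,i}$ be the conditional probability, given $\mathcal F_t$, that the next pull is arm $i$. Write
$$W_t(\lambda)=\langle N(t),d^*(\lambda)\rangle,\qquad I_t(B)=\int_Be^{\ell_t}\pi,\qquad I_{i,n}(B)=\int_Be^{\ell_{i,n}}\pi_i .$$
Integrals of product functions against $\pi$ factor over the arms, up to constants.

Fix $\rho>0$ so that the product of the closed $2\rho$-balls around the $\theta_i^*$ lies in $O_{a^*}$. Let $U_i$ be the closed $\rho$-ball around $\theta_i^*$, and $U=\prod_iU_i$. In the pivotal case, shrink $\rho$ and choose closed balls $V_i$ with $V_i\times\prod_{j\ne i}U_j\subset\mathrm{Alt}$.

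**Divergences.** The Hessian of $A_i$ is bounded above and below on the $2\rho$-ball, and $d_i(\theta_i,\cdot)$ is convex. Therefore
$$|\lambda_i-\theta_i^*|\le C\big(\sqrt{d_i^*(\lambda_i)}+d_i^*(\lambda_i)\big),\tag{1}$$
$$\sum_id_i(\theta_i,\lambda_i)\ge c\qquad(\theta\in U,\ \lambda\in\mathrm{Alt}).\tag{2}$$
Outside $U_i$, the right side of (1) is at most $Cd_i^*(\lambda_i)$. We also have the identity
$$d_i(\theta_i,\lambda_i)=d_i^*(\lambda_i)+d_i(\theta_i,\theta_i^*)+\langle\nabla A_i(\theta_i^*)-\nabla A_i(\theta_i),\lambda_i-\theta_i^*\rangle .$$
Together with (1), it gives, for $\theta_i\in U_i$ and all $\lambda_i$,
$$|d_i(\theta_i,\lambda_i)-d_i^*(\lambda_i)|\le C|\theta_i-\theta_i^*|\,(1+d_i^*(\lambda_i)),\qquad d_i(\theta_i,\lambda_i)\le C\big(d_i^*(\theta_i)+d_i^*(\lambda_i)\big).\tag{3}$$

**Likelihoods.** If $|D_{i,n}|\le\varepsilon n$, then (1) gives
$$\ell_{i,n}\le-(1-C\varepsilon)\,n d_i^*+C\varepsilon n.\tag{4}$$
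Call $(i,n)$ *good* if $|D_{i,n}|\le\varepsilon_0n$, and *bad* otherwise. By (1), we can fix $\varepsilon_0$ so small that good pairs satisfy
$$\ell_{i,n}\le-\tfrac n2d_i^*+C|D_{i,n}|^2/n\ \text{ on }\Theta_i,\qquad\ell_{i,n}\le-\tfrac n2d_i^*\ \text{ outside }U_i.\tag{5}$$

On the ball of radius $\rho/\sqrt n$ around $\theta_i^*$, we have $nd_i^*\le C$, and the linear part of $\ell_{i,n}$ averages to zero. Jensen's inequality gives, for all data,
$$I_{i,n}(U_i)\ge cn^{-C},\qquad I_t(U)\ge t^{-C}.\tag{6}$$

By (A1), $\int e^{-sd_i^*}\pi_i<\infty$ for all $s>0$. Since $\phi_i(X_{i,1})$ has exponential moments, Chernoff's bound gives
$$\mathbb P(|D_{i,n}|>x)\le Ce^{-cx^2/n}\qquad(0\le x\le\varepsilon_0n).\tag{7}$$

**The rate function.** The function $\Gamma$ is nondecreasing and homogeneous, and $\Gamma^*>0$ by (2). It is upper semicontinuous, as an infimum of linear functions. The bound $\Gamma(p)\ge\Gamma(w)\min_{i:w_i>0}p_i/w_i$ gives lower semicontinuity. So $\Gamma$ is continuous on the simplex.

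## 4. Posterior estimates

The first lemma is a Laplace estimate of the kind used by Russo (2020) and Du, Ryzhov and Gao (2025).

**Lemma 1.** *For each small $s>0$ there are $\varepsilon\in(0,\varepsilon_0]$ and $n_1$ with the following property. If $m_t\ge n_1$ and $|D_{i,N_i(t)}|\le\varepsilon N_i(t)$ for all $i$, then:*

1. $\Pi_t(\max_i|\theta_i-\theta_i^*|>s)\le s$;
2. $\Pi_t\big(W_t>t(\Gamma(p_t)+s)\mid\mathrm{Alt}\big)\le s$;
3. $|\frac1t\log\Pi_t(\mathrm{Alt})+\Gamma(p_t)|\le s$ *and* $Z_t\ge t(\Gamma(p_t)-s)$.

*Proof.* By (4), $\ell_t\le C\varepsilon t-(1-2C\varepsilon)W_t-C\varepsilon\sum_id_i^*$. Integrating gives, for $0\le z\le\Gamma^*+1$,
$$I_t(W_t\ge tz)\le C_\varepsilon e^{-t(z-C\varepsilon)}.\tag{8}$$
In the same way, $I_{i,n}(d_i^*\ge z)\le C_\varepsilon e^{-n(z-C\varepsilon)}$ whenever $|D_{i,n}|\le\varepsilon n$. Since $d_i^*\ge cs^2$ outside the $s$-ball, this and (6) give part 1.

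For each $p$ in the simplex there is a closed ball in $\mathrm{Alt}$ on which $\langle p,d^*\rangle<\Gamma(p)+s/2$. By continuity, the same ball works near $p$. By compactness, finitely many balls serve all $p$. Hence, for all data,
$$I_t(\mathrm{Alt})\ge c_s\exp\Big(-t\big(\Gamma(p_t)+\tfrac s2\big)-C_s\sum_i|D_{i,N_i(t)}|\Big).\tag{9}$$

Choose $\varepsilon$ small and then $n_1$ large. Dividing (8) by (9) gives part 2. For part 3, note that $\mathrm{Alt}\subset\{W_t\ge t\Gamma(p_t)\}$ and $t^{-C}\le I_t(\Theta)\le C_\varepsilon e^{C\varepsilon t}$. The first claim then follows from (8) and (9), and the second from (4). ∎

*Remark.* Almost surely $|D_{i,n}|=o(n)$, and so $\log I_{i,n}(\Theta_i)\le o(n)$. Thus (9) gives $\limsup-\frac1t\log\Pi_t(\mathrm{Alt})\le\Gamma^*$ under any sampling rule.

We next control misleading early data through the reciprocal of the posterior mass near the truth, as Agrawal and Goyal (2012) do for regret. Define
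$$q_{i,n}=\frac{I_{i,n}(U_i)}{I_{i,n}(\Theta_i)},\qquad b_{i,n}=\begin{cases}|D_{i,n}|^2/(n\log(en))&(i,n)\text{ good},\\ |D_{i,n}|^2&(i,n)\text{ bad},\end{cases}$$
$$b_t=1+\sum_ib_{i,N_i(t)},\qquad Y=\prod_i\sup_{n\ge1}\frac{(1+b_{i,n})^3}{q_{i,n}} .$$
The variable $Y\ge1$ depends only on the reward table, and
$$\Pi_t(U)\ge c\,b_t^3/Y.\tag{10}$$
For bad pairs, $n+|D_{i,n}|\le C|D_{i,n}|\le Cb_{i,n}$.

**Lemma 2.** $\mathbb E[Y\log^4(eY)]<\infty$.

*Proof.* The function $f(y)=y\log^4(ey)$ is increasing and submultiplicative on $[1,\infty)$, and the arms are independent. So it suffices to treat one arm.

For good pairs, (5) gives $I_{i,n}(\Theta_i\setminus U_i)\le Ce^{-cn}$, so $q_{i,n}\ge c$ by (6). By (7),
$$\mathbb P\big((i,n)\text{ is good and }b_{i,n}>y\big)\le C(en)^{-cy}.$$
Summing over $n$ shows that the supremum of $b_{i,n}$ over good pairs has an exponential tail.

Now let $(i,n)$ be bad, and write $D=D_{i,n}$. Consider the ball of radius $r$ centred at $\theta_i^*+2rD/|D|$. For a small fixed $r\le\rho/3$, on this ball
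$$\ell_{i,n}\ge r|D|-Cnr^2\ge r|D|/2 .$$
Hence $1/q_{i,n}\le Ce^{-c|D|}I_{i,n}(\Theta_i)$. By (A2), also $\log(1/q_{i,n})\le C|D|^2$. Polynomial factors in $|D|$ are absorbed by the exponential, and $|D|>\varepsilon_0n$. So
$$f\big((1+b_{i,n})^3/q_{i,n}\big)\le Ce^{-cn}\,e^{-c|D|}I_{i,n}(\Theta_i).$$

A change of measure gives
$$\mathbb E\big[e^{-c|D|}I_{i,n}(\Theta_i)\big]=\int\mathbb E_{\lambda_i}\big[e^{-c|D|}\big]\pi_i(\lambda_i)\,d\lambda_i\le C .$$
The last bound is immediate if $\pi_i$ is integrable. In the flat Gaussian case, $D$ is a constant multiple of $n(\lambda_i-\theta_i^*)$ plus noise whose law does not depend on $\lambda_i$, so the integral is $C/n$. The contributions of the bad pairs are therefore summable in $n$. ∎

Put $y_t=\log t+\log^+(1/I_t(\mathrm{Alt}))$.

**Lemma 3.** *Given $\mathcal F_t$ and $\theta\in U$, with probability at least $1/2$,*
$$W_t(\theta)+W_t(\theta')\le Cb_t^2y_t .$$
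*On this event, every IDS rule has $\langle N(t),g\rangle\le Cb_t^2y_t$.*

*Proof.* Take $s=c/b_t$, with $c$ so small that $s\le1/4$ and $sN_i(t)\le\alpha$ for every bad arm. Use (5) for good arms and (A2) for bad arms to get
$$\int e^{\ell_t+sW_t}\pi\le e^{Cb_t\log t}.$$
Given $\theta\in U$, the two draws are independent, with laws $\Pi_t(\cdot\mid U)$ and $\Pi_t(\cdot\mid\mathrm{Alt})$. For $B\in\{U,\mathrm{Alt}\}$ we have $I_t(B)\ge e^{-Cy_t}$. Markov's inequality gives
$$\Pi_t(W_t>z\mid B)\le\exp(-sz+Cb_ty_t).$$
This is at most $1/4$ when $z$ is a large enough multiple of $b_t^2y_t$. The last claim follows from (3). ∎

## 5. The potential argument

Distances on the simplex are taken in $\ell^1$.

**Proposition 4.** *For every IDS rule and $\zeta>0$ there are $\kappa,c,C>0$ such that, for all $u\ge K$ and $n\ge1$,*
$$\mathbb P\Big(\exists t\ge u^\kappa:\ \mathrm{dist}(p_t,P^*)>\zeta\ \text{ or }\ Z_t<(\Gamma^*-\zeta)t\Big)\le\mathbb P(m_u<n)+Ce^{-cn}.$$

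*Proof.* Choose $\zeta'\in(0,\min(\zeta,1)]$ so that $\mathrm{dist}(p,P^*)\le\zeta'$ implies $\Gamma(p)\ge\Gamma^*-\zeta/2$. Next choose $\gamma\in(0,\Gamma^*)$ so that
$$\Gamma(p)\ge\Gamma^*-\gamma\quad\Longrightarrow\quad\mathrm{KL}(w\|p)\le\zeta'^2/4\ \text{ for some }w\in P^*.\tag{11}$$
Such a $\gamma$ exists. Indeed, if $\Gamma(p^j)\to\Gamma^*$, a subsequence converges to some $w\in P^*$, and $\mathrm{KL}(w\|p^j)\to0$ along it, even if $w$ has zero coordinates.

Put $\eta=\min(\gamma/3,\zeta'^2/16)$. By enlarging $C$, we may assume that $n$ is large; in particular $n\ge1/\eta$.

**Step 1: drift.** For $w\in P^*$, define
$$R_t(w)=t\sum_i\frac{w_i\psi_{t,i}}{N_i(t)}=\mathbb E\left[\frac{\langle w,g\rangle}{\langle p_t,g\rangle}\,\Big|\,\mathcal F_t\right].$$
Suppose the hypothesis of Lemma 1 holds at time $t$. With conditional probability at least $(1-s)^2$, we have $\max_i|\theta_i-\theta_i^*|\le s$ and $W_t(\theta')\le t(\Gamma(p_t)+s)$.

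On this event $g\in G(\theta,\mathrm{Alt})$, so (3) gives
$$\langle w,g\rangle\ge\Gamma^*-Cs,\qquad\langle p_t,g\rangle\le\langle p_t,d(\theta,\theta')\rangle\le\Gamma(p_t)+Cs .$$
Fix $s\le\zeta/2$ small enough that this yields
$$R_t(w)\ge\frac{\Gamma^*-\eta}{\Gamma(p_t)+\eta}\qquad\text{for all }w\in P^*.\tag{12}$$
By (7), on $\{m_u\ge n\}$ the hypothesis of Lemma 1 holds for all $t\ge u$, outside an event of probability $Ce^{-cn}$.

**Step 2: noise.** Let $\xi_{r,i}$ indicate that pull $r+1$ is arm $i$. Put
$$M_i(t)=\sum_{r=u}^{t-1}\frac{\xi_{r,i}-\psi_{r,i}}{N_i(r)} .$$
For $|y|\le1/2$ we have $e^{y-y^2}\le1+y$. Hence a Bernoulli variable $\xi$ with mean $\psi$ satisfies $\mathbb Ee^{(y-y^2)\xi}\le e^{y\psi}$. So, on $\{m_u\ge n\}$ and for $|x|\le n/2$,
$$\exp\Big(xM_i(t)-x^2\sum_{r=u}^{t-1}\frac{\xi_{r,i}}{N_i(r)^2}\Big)$$
is a supermartingale. The sum inside is at most $\sum_{j\ge n}j^{-2}\le2/n$. Ville's inequality with $x=\pm\eta n/4$ shows that $\sup_t|M_i(t)|\le\eta$ for all $i$, outside an event of probability $2Ke^{-\eta^2n/8}$.

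**Step 3: descent.** Work on $\{m_u\ge n\}$, outside the two exceptional events. For $u\le v<t$,
$$\log\frac{N_i(t)}{N_i(v)}\ \ge\ \sum_{r=v}^{t-1}\frac{\xi_{r,i}}{N_i(r)}-\frac1{N_i(v)}\ \ge\ \sum_{r=v}^{t-1}\frac{\psi_{r,i}}{N_i(r)}-3\eta .$$
Also $\log(t/v)\le\sum_{r=v}^{t-1}1/r$. Therefore, simultaneously for all $w\in P^*$,
$$\mathrm{KL}(w\|p_t)\le\mathrm{KL}(w\|p_v)+\sum_{r=v}^{t-1}\frac{1-R_r(w)}r+3\eta.\tag{13}$$

Call a time $r$ *near-optimal* if $\Gamma(p_r)\ge\Gamma^*-\gamma$. At every other time $r\ge u$, (12) gives $R_r(w)\ge1+c_1$, where $c_1=\gamma/(3\Gamma^*)$.

If $[u,t)$ contains no near-optimal time, then (13) and $\mathrm{KL}(w\|p_u)\le\log u$ give
$$c_1\log(t/u)\le\log u+3\eta .$$
This forces $t<u^\kappa$ for a suitable constant $\kappa>1$.

So for $t\ge u^\kappa$ there is a last near-optimal time $v\in[u,t)$. Choose $w$ for $p_v$ by (11). Every term of (13) with $r>v$ is negative, so
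$$\mathrm{KL}(w\|p_t)\le\zeta'^2/4+1/v+3\eta\le\zeta'^2/2 .$$
Pinsker's inequality gives $\|p_t-w\|_1\le\zeta'$. Finally, Lemma 1(3) gives $Z_t\ge(\Gamma^*-\zeta)t$. ∎

## 6. The rules explore by themselves

If $X_{t+1}\in[0,1]$ is adapted with conditional mean $x_t$, then $\mathbb E[e^{-X_{t+1}}\mid\mathcal F_t]\le e^{-x_t/2}$. Hence, over any fixed range of times,
$$\mathbb P\Big(\sum X_{t+1}\le h,\ \sum x_t\ge h'\ \Big|\ \text{table}\Big)\le e^{h-h'/2}.\tag{14}$$

Take $X_{t+1}=\sum_i\xi_{t,i}/N_i(t)$, whose conditional mean is $S_t=\sum_i\psi_{t,i}/N_i(t)$. Its sum over $t<T$ is at most $K(1+\log T)$. Thus
$$\mathbb P\Big(\sum_{t=K}^{T-1}S_t\ge h'\ \Big|\ \text{table}\Big)\le(eT)^Ke^{-h'/2}.\tag{15}$$

On the event of Lemma 3, an IDS rule has $\sum_ig_i\ge c$ by (2). Since $S_t=\mathbb E[\sum_ig_i/\langle N(t),g\rangle\mid\mathcal F_t]$, (10) gives
$$S_t\ \ge\ \frac{c\,\Pi_t(U)}{b_t^2y_t}\ \ge\ \frac{c\,b_t}{Yy_t}.\tag{16}$$

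**Proposition 5.** *In the setting of Theorem 1, and in the Gaussian setting of Theorem 2,*
$$\mathbb P(m_T<c\log T)\le CT^{-c},\tag{17}$$
$$S_t\ge\frac c{Y(Z_t+\log t)}.\tag{18}$$

*Proof in the pivotal case.* Let $i$ be a least-sampled arm. On $V_i$ we have $\ell_{i,m_t}\ge-C(m_t+|D_{i,m_t}|)\ge-C(m_t+b_t)$. Integrate over $V_i\times\prod_{j\ne i}U_j$ and use (6). This gives
$$y_t\le Cb_t(m_t+\log t),\quad\text{and more precisely}\quad y_t\le C(m_t+b_t+\log t).\tag{19}$$
By (16), $S_t\ge c/(Y(m_t+\log t))$. On the event $\{m_T<\log T,\ Y\le\sqrt T\}$, for large $T$,
$$\sum_{t<T}S_t\ge c\sqrt T/\log T .$$
Now (15) and $\mathbb P(Y>\sqrt T)\le C/\sqrt T$ prove (17).

If some arm is bad, then $m_t\le Cb_t$. Otherwise (5) and (2) give $-\ell_t\ge cm_t-Cb_t\log t$ on $\mathrm{Alt}$. In both cases $m_t\le C(Z_t+b_t\log t)$. The second bound in (19) gives $y_t\le Cb_t(Z_t+\log t)$, and (16) proves (18).

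*Proof in the Gaussian case.* Rescale to unit variances, and write $\|x\|^2=\sum_iN_i(t)x_i^2$. The posterior coordinates are independent with laws $\mathcal N(\hat\theta_i,1/N_i(t))$, where $\hat\theta$ is the vector of sample means. Moreover,
$$-2\ell_t(\lambda)=\|\lambda-\hat\theta\|^2-\|\theta^*-\hat\theta\|^2,\qquad\|\theta^*-\hat\theta\|^2=\sum_i\frac{D_{i,N_i(t)}^2}{N_i(t)}\le Cb_t\log t .$$
So some $\lambda\in\mathrm{Alt}$ has $\|\lambda-\hat\theta\|^2\le z:=Cb_t(Z_t+\log t)$, and $|\lambda|\le C\sqrt z$.

The point $\lambda$ lies in one of finitely many convex sets, each containing a fixed ball. Shrink that ball towards $\lambda$. This produces a ball in $\overline{\mathrm{Alt}}$ of radius $c/\sqrt{tz}$, within distance $t^{-1/2}$ of $\lambda$. On it, $-2\ell_t\le(\sqrt z+1)^2$. The set $\overline{\mathrm{Alt}}\setminus\mathrm{Alt}$ meets no $O_a$, so it is null. Hence $y_t\le Cz$, and (16) proves (18).

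For (17), suppose that $D_{i,n}^2\le n\sqrt T$ for all $i$ and all $n\le T$. This fails with probability at most $2KTe^{-\sqrt T/2}$. For $\sqrt T\le t<T$ we then have $\|\theta^*-\hat\theta\|^2\le Kt$.

Each $\mathrm{Alt}_a$ contains a fixed ball, so $\Pi_t(\mathrm{Alt}_a)\ge e^{-Ct}$ for every $a$. Also $\Pi_t(\|\lambda-\hat\theta\|^2>x)\le2^{K/2}e^{-x/4}$. Therefore $\|\theta-\theta'\|^2\le Ct$ with conditional probability at least $3/4$.

Realize $\theta'$ by drawing $\theta^a\sim\Pi_t(\cdot\mid\mathrm{Alt}_a)$ for each answer $a$, independently of $\theta$, and setting $\theta'=\theta^{a(\theta)}$. The Gaussian density bound gives
$$\mathbb P\big(\sqrt{N_i(t)}\,|\theta_i-\theta_i^a|\le r\mid\mathcal F_t\big)\le r .$$
A union bound over the answers shows that $N_i(t)(\theta_i-\theta_i')^2\ge c$ with conditional probability at least $3/4$.

The rule pulls arm $i$ with probability $N_i(t)(\theta_i-\theta_i')^2/\|\theta-\theta'\|^2$. So $\psi_{t,i}\ge c/t$, and $\sum_{\sqrt T\le t<T}\psi_{t,i}\ge c_2\log T$ for large $T$. Apply (14) to $\xi_{t,i}$ with $h=\frac{c_2}4\log T$ and $h'=c_2\log T$. A union bound over $i$ proves (17). ∎

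## 7. Proofs of Theorems 1 and 2

### Every arm is pulled infinitely often

Where (17) holds, $m_t\to\infty$ almost surely, because $m_t$ is nondecreasing.

It remains to treat the two-draw rule in a general model. Integrating over a fixed ball in $\mathrm{Alt}$ gives $y_t\le C(t+b_t)\le Cb_tt$.

Consider a path on which arm $i$ is pulled finitely often. The density of $\theta_i$ under $\Pi_t(\cdot\mid U)$ is then bounded uniformly in $t$. Given $\theta\in U$, the two draws are independent. So for some path-dependent $r\in(0,\rho]$, we have $|\theta_i-\theta_i'|>r$ with conditional probability at least $3/4$. In that case $g_i\ge cr^2$.

Lemma 3 and (10) now give $\psi_{t,i}\ge cr^2/(Yt)$, so $\sum_t\psi_{t,i}=\infty$. By Lévy's conditional Borel–Cantelli lemma, such paths form a null set.

### Property (O1)

In Proposition 4, let $u\to\infty$ and then $n\to\infty$. This gives $\mathrm{dist}(p_t,P^*)\to0$ almost surely, so $\Gamma(p_t)\to\Gamma^*$. By the strong law, for every $s$ the hypothesis of Lemma 1 eventually holds. Part 3 of that lemma gives the posterior exponent.

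### Property (O2)

Let $L=\log(1/\delta)$ be large, and fix $\zeta\in(0,\Gamma^*/2)$. Apply Proposition 4 with $u=\lfloor t^{1/\kappa}\rfloor$ and $n=c\log u$. By (17), for some $\nu>0$,
$$\mathbb P\big(Z_t<(\Gamma^*-\zeta)t\big)\le Ct^{-\nu}.$$
Put $T_1=\lceil L/(\Gamma^*-2\zeta)\rceil$. For small $\delta$ we have $\beta(T_1,\delta)\le(\Gamma^*-\zeta)T_1$. Hence
$$\mathbb P(\tau_\delta>T_1)\le CL^{-\nu}.\tag{20}$$

We now bound the cost of this rare event. On $\{\tau_\delta>T\}$, we have $Z_t+\log t\le C(L+\log T)$ for all $t\le T$. By (18) and (15),
$$\mathbb P(\tau_\delta>T\mid\text{table})\le(eT)^K\exp\Big(-\frac{c\,(T-K)}{Y(L+\log T)}\Big).\tag{21}$$

Let $T_0=C_0\,Y\log^2(eY)\,L\log L$. Then
$$(L+\log T_0)\log T_0\le C(\log C_0)^2\log^2(eY)\,L\log L .$$
The function $T/((L+\log T)\log T)$ increases for $T\ge e^2$. So, for a large constant $C_0$, the right side of (21) is at most $T^{-2}$ for all $T\ge T_0$. Thus $\mathbb E(\tau_\delta-T_0)^+\le C$, and
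$$\mathbb E\tau_\delta\le T_1+\mathbb E\big[T_0\mathbf 1\{\tau_\delta>T_1\}\big]+C .$$

Split the middle term according to whether $Y\le L^{\nu/2}$. By (20) and Lemma 2,
$$\mathbb E\big[Y\log^2(eY)\mathbf 1\{\tau_\delta>T_1\}\big]\le CL^{-\nu/2}\log^2L+\frac{\mathbb E[Y\log^4(eY)]}{(\frac\nu2\log L)^2}\le\frac C{\log^2L}.$$
Therefore $\mathbb E\tau_\delta\le L/(\Gamma^*-2\zeta)+O(L/\log L)$. Let $\delta\to0$ and then $\zeta\to0$. ∎

## 8. Proof of Theorem 3

The counting step below is related to the best-arm analysis of Jourdan and Degenne (2023).

Suppose $a(\theta)=a^*$. The sets $a^*\setminus a(\theta')$ and $a(\theta')\setminus a^*$ have equal size, so match them into disjoint pairs $(i,j)$. Each pair has $\mu(\theta_j')>\mu(\theta_i')$. Replacing only coordinates $i$ and $j$ of $\theta^*$ by those of $\theta'$ therefore gives a point of $\mathrm{Alt}$.

Fix $w\in P^*$. Every pair satisfies
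$$w_id_i^*(\theta_i')+w_jd_j^*(\theta_j')\ge\Gamma^*,\qquad N_i(t)d_i^*(\theta_i')+N_j(t)d_j^*(\theta_j')\le W_t(\theta').$$
Hence every pair contains an arm $l$ with
$$N_l(t)\le w_lW_t(\theta')/\Gamma^*.\tag{22}$$
So Russo's rule pulls an arm satisfying (22) with probability at least $1/2$.

**Exploration.** By (22) and Lemma 3, inequality (16) holds for Russo's rule. The pivotal proof of (17) uses no other property of the rule. Hence $m_t\to\infty$ almost surely.

**Counting.** Fix a small $s>0$, and put $z_t=\Gamma(N(t))+st$. This is nondecreasing in $t$. Call arm $l$ *lagging* at time $t$ if $N_l(t)\le w_lz_t/\Gamma^*$.

By Lemma 1 and (22), the conditional probability of pulling a lagging arm is eventually at least $(1-s)^2/2$. By the strong law for bounded martingale differences, at least $(1-s)^2T/2-o(T)$ such pulls occur before time $T$.

On the other hand, arm $l$ is pulled while lagging at most $w_lz_T/\Gamma^*$ times before $T$. Summing over $l$ gives
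$$\liminf_T\Gamma(p_T)+s\ge(1-s)^2\,\Gamma^*/2 .$$
Let $s\to0$ and apply Lemma 1(3). ∎

With a proper prior, Theorem 3 does not need the initial pulls. In the exploration argument, call $(i,0)$ good with $b_{i,0}=0$, include $n=0$ in $Y$, and replace $1/N_i$ by $1/\max(N_i,1)$. Only constants change.

## 9. The example priors

Condition (A1) is clear in each case. We check (A2), dropping the index $i$.

- **Bounded $\Theta_i$.** We have $\ell_n+d^*\le C|D_n|$, so $\alpha=1$ works.
- **Known-variance Gaussian.** With unit variance and $\alpha=1/2$, the integral is at most $C\int e^{xD_n-nx^2/4}dx\le Ce^{D_n^2}$.

For the three conjugate models, direct integration shows that $\int e^{2\alpha d^*}\pi<\infty$ for small $\alpha$. It therefore suffices to show $\ell_n-\alpha d^*\le C(n+|D_n|)^2$.

- **Bernoulli and Poisson.** Likelihoods are at most one. So $\ell_n\le-\log P_{\theta^*}(\text{data})\le C(n+\sum_sX_s)^2$, and $\sum_sX_s\le Cn+|D_n|$.
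- **Gaussian with unknown variance $v$.** Here $\ell_n\le\frac n2\log(v^*/v)+C(n+|D_n|)$ and $d^*\ge v^*/(4v)-C$. Maximizing over $v$ gives $\ell_n-\alpha d^*\le C(n\log(en)+|D_n|)$.

## 10. Scope

The results are asymptotic and concern queries with one correct answer. On non-pivotal instances we prove optimality only for the two-draw rule. Outside Gaussian top-$k$, we do not analyse the IDS variant whose weights use a point estimate in place of the Thompson draw. We make no claim about the frequentist fixed-budget error exponent.
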